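\documentclass[pra,aps,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Sm}{\mathcal S}
\begin{document}

\title{Random-wave vortex states in the slowly rotating LOFF phase of an
ultracold Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A two-dimensional $S$-wave Fermi superfluid with mismatched chemical potentials
is studied near the Lifshitz point. Rotation places the Cooper pairs in a Landau
level whose index $n$ diverges as the angular velocity $\Omega$ goes to zero. We
minimize the quartic Ginzburg-Landau coefficient over all periodic states of this
level, with any number of circulation quanta per cell, and obtain its limit
exactly. The limit is four times the coefficient of the Larkin-Ovchinnikov stripe.
The condensation energy and the specific-heat jump at the onset of superfluidity
therefore tend to one quarter of their stripe values, so that the limit
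$\Omega\to0$ is singular. The optimal states acquire the density correlations of
an isotropic random wave. We also prove that the least Abrikosov ratio in the
$n$-th level tends to $2$.
\end{abstract}

\maketitle

\section{Introduction}

A mismatch $\delta\mu$ between the chemical potentials of two fermionic species
separates their Fermi surfaces. Close to the pair-breaking limit the Cooper pairs
can then condense with a finite momentum $Q$, forming the
Larkin-Ovchinnikov-Fulde-Ferrell (LOFF) phase~\cite{LO,FF}. This phase begins at
the Lifshitz point, $T^*\approx0.56\,T_{c0}$, where $T_{c0}$ is the critical
temperature of the balanced system. In two dimensions and just below $T^*$, the
order parameter at onset is the stripe
$\Delta\propto\cos(\mathbf Q\cdot\mathbf r)$~\cite{Burkhardt,Shimahara}.

In a layered superconductor a perpendicular magnetic field quantizes the motion of
the pairs, and the LOFF instability selects an excited Landau
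level~\cite{Bulaevskii,SR}. In a neutral gas the same happens under
rotation~\cite{Shim}. Kuli\'c, Sedrakian and Rischke~\cite{KSR} showed that near
the Lifshitz point the critical angular velocity $\Omega_{c2}$ oscillates, with one
reentrant superfluid lobe for each level $n$. The lobes accumulate at $\Omega=0$.
Their analysis is linear. They anticipated multiply quantized vortex lattices, but
left open which state forms in a lobe and what its energy is.

The nonlinear problem has been treated level by level, through numerical
comparison of trial lattices~\cite{KRS,HB,Klein,YM}. Houzet and Buzdin~\cite{HB}
showed that near $T^*$ a criterion containing gradient terms replaces the Abrikosov
ratio. Klein~\cite{Klein} argued that the usual LOFF state emerges as the limit
$n\to\infty$ of the vortex states. Yang and MacDonald~\cite{YM} minimized the
Abrikosov ratio over one-quantum lattices for $n\le6$ and saw no sign of a simple
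limit. Sharp bounds for arbitrary cells have recently been derived for
$n=0$~\cite{DS,Cheng}, where a Gaussian Fourier inequality singles out the
triangular lattice. We know of no such result for high levels.

In this work we solve the problem for $n\to\infty$, with no assumption on the shape
of the cell or on the number and winding of its vortices. We show that the stripe
is not recovered at the transition line. The least quartic coefficient tends to
$Q^2$, whereas the stripe has $Q^2/4$, and the optimal states lose the density
modulation at wave number $2Q$. Lattices with one circulation quantum per cell
already attain the limit. We also show that the quartic coefficient is positive for
every state in all lobes with $n\geq4$.

\section{Nonlinear theory of the rotating LOFF phase}

\subsection{Free energy and reentrant transitions}

We adopt the setting of Ref.~\cite{KSR}: weak coupling, a circular Fermi surface,
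quasiclassical motion of the atoms, and a trap that compensates the centrifugal
potential. The chemical potentials are fixed, and $\hbar=k_B=v_F=1$. Rotation enters
through $\mathbf D=\nabla-2iM\mathbf\Omega\times\mathbf r$, where $M$ is the atomic
mass. The pairs thus feel a field $B=4M\Omega$.

Near the Lifshitz point the free-energy density is the known sixth-order
expansion~\cite{BK,HB}. It is the one-dimensional expansion (see, e.g.,
Ref.~\cite{BD}) averaged over the direction $\mathbf e$ of the Fermi velocity. In
units of $N(0)|s_5|/16$, with $N(0)$ the density of states, it reads
\begin{equation}
f=\big\langle\alpha|\Delta|^2-\kappa\big(|\partial\Delta|^2+|\Delta|^4\big)
+|\partial^2\Delta|^2+6|\Delta|^2|\partial\Delta|^2
+(\mathbf e\cdot\nabla|\Delta|^2)^2+2|\Delta|^6\big\rangle .
\label{GL}
\end{equation}
Here $\partial=\mathbf e\cdot\mathbf D$, and the brackets denote the average over
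space and over $\mathbf e$. The coefficients are
$s_p=2\pi T\,\mathrm{Re}\sum_{m\ge0}[\pi T(2m+1)+i\delta\mu]^{-p}$,
$\kappa=4s_3/s_5$ and $\alpha=16\tau/|s_5|$, where $N(0)\tau$ is the coefficient
of $|\Delta|^2$ for uniform pairing. On the LOFF side $s_5<0$ and $\kappa>0$, and
$Q^2=2\kappa/3$. Everything below is derived from Eq.~(\ref{GL}).

The quadratic part is diagonal in the Landau index. For a normalized state $\psi$
of level $n$ one has $\langle|\partial\psi|^2\rangle=(2n+1)B/2$ and
$\langle|\partial^2\psi|^2\rangle=\frac38[(2n+1)^2+1]B^2$. The level is therefore
unstable for $\alpha<\alpha_n$, where
\begin{equation}
\alpha_n=\tfrac38\big\{Q^4-B^2-[(2n+1)B-Q^2]^2\big\}.
\label{line}
\end{equation}
The $n$-th lobe, in which this level is the first to become unstable, is
\begin{equation}
Q^2=(2n+1+\nu)B,\qquad |\nu|<1 .
\end{equation}
For $n\ge1$ the threshold $\alpha_n(B)$ has a maximum inside the lobe, at
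$\nu=1/(2n+1)$. This is the reentrance of Ref.~\cite{KSR}. It survives the term
$-\frac38B^2$, which was omitted there.

By a \textit{state} we mean a function $\psi$ in level $n$, with
$\langle|\psi|^2\rangle=1$, that is periodic under the magnetic translations of
some lattice. The cell may contain any integer number of circulation quanta. Put
$\Delta=\Delta_0\psi$ and $\rho=|\psi|^2$. For a fixed cell the other levels are
admixed at order $\Delta_0^3$, so that
\begin{equation}
f=(\alpha-\alpha_n)\Delta_0^2+\gamma\Delta_0^4+O(\Delta_0^6),\qquad
\gamma=\big\langle-\kappa\rho^2+3\rho|\mathbf D\psi|^2+\tfrac12|\nabla\rho|^2\big\rangle .
\label{gamma}
\end{equation}
If $\gamma>0$, the condensation energy at onset is $(\alpha_n-\alpha)^2/4\gamma$.
Without rotation the plane wave has $\gamma=3Q^2/2$, and the stripe
$\sqrt2\cos Qx$ has
\begin{equation}
\gamma_{\rm LO}=Q^2/4 .
\end{equation}
Let $\gamma_n$ be the infimum of $\gamma$ over all states of level $n$, and let
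$\beta_n$ be the infimum of the Abrikosov ratio $\beta=\langle\rho^2\rangle$. We
shall prove that
\begin{equation}
\lim_{n\to\infty}\frac{\gamma_n}{Q^2}=1,\qquad \lim_{n\to\infty}\beta_n=2,
\label{main}
\end{equation}
the first limit being uniform in $\nu$. We shall also prove that, along any
sequence of states with $\gamma/Q^2\to1$, the density correlation averaged over
$\mathbf r'$ and over the direction of $\mathbf r$ obeys
\begin{equation}
\langle\rho(\mathbf r')\rho(\mathbf r'+\mathbf r)\rangle\to1+J_0^2(Qr)
\label{corr}
\end{equation}
at fixed $Qr$. This is the correlation of a complex isotropic Gaussian random
wave~\cite{Berry}. The stripe has $1+\frac12J_0(2Qr)$ instead.

From now on $B=1$, $K=2n+1$ and $k=\sqrt K$. The positive constants $C$ and $c$,
and all $O$ and $o$ terms, are uniform in the state and in $\nu$. The symbol
$o(1)$ refers to $n\to\infty$ with auxiliary parameters held fixed.

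\subsection{Pair amplitudes and bounds for finite $n$}

The equation $-\mathbf D^2\psi=K\psi$ gives
$\nabla^2\rho=2|\mathbf D\psi|^2-2K\rho$, and hence
$\langle\rho|\mathbf D\psi|^2\rangle=K\beta-\frac12\langle|\nabla\rho|^2\rangle$.
With the current $\mathbf j=\mathrm{Im}\,\psi^*\mathbf D\psi$ one also has
$\rho|\mathbf D\psi|^2=|\mathbf j|^2+\frac14|\nabla\rho|^2$. Since
$\kappa=\frac32(K+\nu)$, it follows that
\begin{equation}
\gamma=\tfrac32(K-\nu)\beta-\langle|\nabla\rho|^2\rangle
=\tfrac16(K-9\nu)\beta+\tfrac43\langle|\mathbf j|^2\rangle .
\label{current}
\end{equation}
Because $\beta\ge1$, we obtain $\gamma_n\ge(K-9\nu)/6>0$ for all $n\ge4$.

Every state is obtained by applying the normalized $n$-fold raising operator to a
lowest-level state $\phi$, which is an entire function of $z=x+iy$ times
$e^{-|z|^2/4}$. The Fourier coefficients of $|\phi|^2$ and $\rho$ are
$e^{-q^2/4}g_{\mathbf q}$ and $F(q)g_{\mathbf q}$, respectively, where
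\begin{equation}
F(q)=L_n(q^2/2)e^{-q^2/4}
\end{equation}
and $g_{\mathbf q}$ is the expectation value of a guiding-center
translation~\cite{YM,Nier}. Thus $|g_{\mathbf q}|\le g_0=1$. For a radial function
$W$ we write
\begin{equation}
\Sm[W]=\sum_{\mathbf q}|g_{\mathbf q}|^2W(q),
\end{equation}
where the sum runs over the reciprocal lattice. Then $\beta=\Sm[F^2]$ and
$\langle|\nabla\rho|^2\rangle=\Sm[q^2F^2]$.

A second representation uses the pair amplitudes of Haldane~\cite{Haldane}.
Analyticity allows the expansion
\begin{equation}
\phi(Z+u)\phi(Z-u)=e^{-|u|^2/2}\sum_{m\ge0}\Theta_m(Z)\frac{u^m}{\sqrt{m!}} .
\label{Theta}
\end{equation}
The numbers $p_m=\langle|\Theta_m|^2\rangle$ are nonnegative, and they vanish for
odd $m$. Averaging the squared modulus of Eq.~(\ref{Theta}) over $Z$ and over the
phase of $u$, at $|u|^2=x$, gives
\begin{equation}
e^{-x}\sum_mp_m\frac{x^m}{m!}=\Sm\big[e^{-q^2/2}J_0(2q\sqrt x)\big].
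\label{pair}
\end{equation}
Both sides are entire in $x$. From $e^xJ_0(2q\sqrt x)=\sum_mL_m(q^2)x^m/m!$ we read
off $p_m=\Sm[\ell_m]$, where $\ell_m=L_m(q^2)e^{-q^2/2}$. The functions $\ell_m$
satisfy~\cite{GR}
\begin{align}
q^2\ell_m&=(2m+1)\ell_m-(m+1)\ell_{m+1}-m\ell_{m-1},\label{rec}\\
F^2&=\sum_{j=0}^nw_j\ell_{2j},\qquad w_j=u_ju_{n-j},\qquad
u_j=4^{-j}\binom{2j}{j}.\label{howell}
\end{align}
Consequently
\begin{equation}
\beta=\sum_{j=0}^nw_jp_{2j},\qquad
\gamma=\sum_{j=0}^n\big(3n+\tfrac12-\tfrac32\nu-4j\big)w_jp_{2j}.
\label{pseudo}
\end{equation}
Note that $\sum w_j=1$ and $\sum jw_j=n/2$.

For a lattice with one quantum per cell, $|g_{\mathbf q}|=1$ on a reciprocal lattice
of cell area $2\pi$~\cite{YM}. Siegel's mean value theorem~\cite{Siegel} states that
the average of $\sum_{\mathbf q\ne0}W$ over all such lattices, in the invariant
probability measure, is $\int W\,d^2q/2\pi$. For $W=\ell_{2j}$ this integral is $1$,
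so the average of $p_{2j}$ is $2$. The averages of $\beta$ and $\gamma$ are therefore
exactly $2$ and $K-3\nu$, and
\begin{equation}
\beta_n\le2,\qquad\gamma_n\le K-3\nu
\label{upper}
\end{equation}
for every $n$. It remains to prove the matching lower bounds.

These will involve the following measure of the inhomogeneity of the guiding
centers:
\begin{equation}
X=\sum_{\mathbf q\neq0}|g_{\mathbf q}|^2\frac{e^{-q^2/4}}{1+kq}.
\end{equation}
Let $H(\sigma)=\Sm[e^{-\sigma q^2/2}]$. The generating function of the Laguerre
polynomials gives
\begin{equation}
\sum_mp_mt^m=\frac{H(\sigma)}{1-t},\qquad\sigma=\frac{1+t}{1-t},\qquad|t|<1 .
\label{gen}
\end{equation}
The left side is even in $t$, so $H(1/\sigma)=\sigma H(\sigma)$. This is the known
self-duality of the guiding-center structure factor~\cite{Haldane2,Cheng}. It shows
that $\int_{1/K}^1H\sigma^{-1/2}d\sigma=\int_1^KH\sigma^{-1/2}d\sigma$. Now
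\[
\frac1k\int_{1/K}^Ke^{-\sigma q^2/2}\frac{d\sigma}{\sqrt\sigma}\ge
\frac{c\,e^{-q^2/K}}{1+kq},\qquad
\frac1k\int_1^Ke^{-\sigma q^2/2}\frac{d\sigma}{\sqrt\sigma}\le
\frac{C\,e^{-q^2/4}}{1+kq}.
\]
Hence $X$ also controls large wave numbers:
\begin{equation}
\Sm\Big[\frac{e^{-q^2/K}}{1+kq}\Big]\le C(1+X).
\label{Xlarge}
\end{equation}
In Eq.~(\ref{gen}) one has $t^m\ge e^{-2}$ for $m+1\le\sigma$. Thus
$H(\sigma)\ge c\,\sigma^{-1}\sum_{m+1\le\sigma}p_m$. Integrating this against
$\sigma^{-1/2}d\sigma$ from $1$ to $\eta K$, with $0<\eta\le1$, yields
\begin{equation}
\frac1k\sum_{m+1\le\eta K/2}\frac{p_m}{\sqrt{m+1}}\le C(\sqrt\eta+X).
\label{Xsmall}
\end{equation}

\subsection{Pairs with opposite momenta}

Semiclassically, $j/n=\sin^2(\theta/2)$, where $\theta$ is the angle between the
momenta of two Cooper pairs. The terms with $j\approx n$ describe opposite momenta.
They enter $\gamma$ with a negative sign and a weight of order $n^{-1/2}$ relative
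to $K$, so an amplitude $p_{2n}$ of order $\sqrt n$ would change the answer. We
exclude this by showing that
\begin{equation}
\max_{n\le m\le3n}p_m=o(\sqrt n)\,(1+X).
\label{cooper}
\end{equation}

Take $m$ even, put $R=\sqrt m$, and define
\begin{equation}
\Phi_l(Z)=\int_0^{2\pi}\frac{d\theta}{2\pi}\,
\phi(Z+Re^{i\theta})\phi(Z-Re^{i\theta})e^{-il\theta}.
\end{equation}
By Eq.~(\ref{Theta}), $\langle|\Phi_l|^2\rangle=\pi_lp_l$ with
$\pi_l=e^{-R^2}R^{2l}/l!$, and $\pi_m\ge c/R$. The function
$G(\theta)=\sum_l\pi_lp_le^{il\theta}$ has period $\pi$. We fix an integer $P\ge6$
and insert $1=\cos^{2P}\theta+h(\theta)$ into the Fourier integral for
$\pi_mp_m$. This gives
\begin{equation}
\pi_mp_m=\int_0^{2\pi}\frac{d\theta}{2\pi}\,G(\theta)e^{-im\theta}
\big[\cos^{2P}\theta+h(\theta)\big]=I_1+I_2 .
\end{equation}

\textit{Small angles.} We use Eq.~(\ref{pair}) at $x=R^2e^{i\theta}$, together with
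$|J_0(z)|\le C(1+|z|)^{-1/2}e^{|\mathrm{Im}\,z|}$. The result is
\[
|G(\theta)|\le C\,\Sm\big[(1+Rq)^{-1/2}e^{-(q-q_\theta)^2/2}\big],\qquad
q_\theta=2R|\sin(\theta/2)| .
\]
For $|\theta|\le\pi/2$ one has $\cos^{2P}\theta\le e^{-Pq_\theta^2/R^2}$ and
$|d\theta|\le C|dq_\theta|/R$. For $R^2\ge2P$ the Gaussian integration gives
\begin{equation}
|I_1|\le\frac CR\,\Sm\big[(1+Rq)^{-1/2}e^{-Pq^2/2R^2}\big]\le CP^{-1/4}(1+X).
\label{I1}
\end{equation}
The last step uses $(1+Rq)^{1/2}e^{-Pq^2/4R^2}\le CRP^{-1/4}$ and
Eq.~(\ref{Xlarge}).

\textit{Finite angles.} Write $h=\sum_{|l|\le2P}h_le^{il\theta}$. Then
$\sum|h_l|\le2$ and $0\le h\le P|\sin\theta|$. Moreover $I_2=\langle E\rangle$,
where $E=\sum_lh_l|\Phi_{m-l}|^2$. Let $\varrho=|\phi|^2$ and
\[
\bar\varrho(Z)=\int\frac{d\theta}{2\pi}\varrho(Z+Re^{i\theta}),\qquad
\mathcal T(Z)=\iint\frac{d\theta\,d\theta'}{4\pi^2}|\sin(\theta-\theta')|\,
\varrho(Z+Re^{i\theta})\varrho(Z+Re^{i\theta'}).
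\]
Applying $2|\phi(Z+u)\phi(Z-u)|\le\varrho(Z+u)+\varrho(Z-u)$ to a single $\Phi_l$,
or to the double angular integral for $E$ with kernel $h(\theta-\theta')$, gives
\begin{equation}
|E|\le\bar\varrho\sum_l|h_l||\Phi_{m-l}|,\qquad |E|\le P\,\mathcal T .
\label{Ebounds}
\end{equation}
Let $S$ be a square of side $R$ and $S^*$ the concentric square of side $9R$. Let
$a^2$ be the mean of $\bar\varrho^{\,2}$ over $S^*$. We claim that
\begin{align}
\int_S|\Phi_l|&\le C_P\,R^{-1/25}\,aR^2\qquad(|l-m|\le2P),\label{claimA}\\
\int_{S\cap\{\bar\varrho>\Lambda a\}}\mathcal T&\le
\frac{Ca^2R^2}{\ln\Lambda}\qquad(\Lambda\ \text{large}).\label{claimB}
\end{align}

The bound (\ref{claimA}) comes from the curvature of the cyclotron orbit. The
argument is of the type used for trilinear oscillatory integrals in
Ref.~\cite{CLTT}. By Cauchy's theorem,
\[
\Phi_l(Z)=\oint\frac{du}{2\pi iu}\,\phi(Z+u)\phi(Z-u)\,e^{(|u|^2-R^2)/2}(R/u)^l
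\]
on any contour that encircles the origin once. We choose a regular polygon
circumscribed about $|u|=R$, with half-side $d$ of order $R^{2/5}$. On one side,
$u=e^{i\theta_0}(R+iy)$ with $|y|\le d$. Up to a constant phase, the factor
multiplying $\phi\phi\,dy/2\pi R$ is
\[
e^{y^2/2}(1+iy/R)^{-l-1}=A(y)\big[1+O(R^{-2/5})\big],\qquad
A(y)=e^{-iRy+iy^3/3R}.
\]
The $O$ term, summed over the sides, contributes at most
$C_PR^{-2/5}\bar S$ to $\int_S|\Phi_l|$, where $\bar S$ is the integral of
$\varrho$ over the $2R$-neighborhood of $S$.

For the main term, fix the coordinate of $Z$ normal to the side and let $s$ be the
coordinate along it. The two factors $\phi$ become functions $f_1(s+y)$ and
$f_2(s-y)$. For an interval $I$ of length $d$,
\[
\int_Ids\,\Big|\int_{-d}^ddy\,f_1(s+y)f_2(s-y)A(y)\Big|
=\frac12\iint f_1(\zeta)\,\mathsf K(\zeta,\zeta')\,f_2(\zeta')\,d\zeta\,d\zeta'.
\]
Here $\mathsf K=b(\frac{\zeta+\zeta'}2)A(\frac{\zeta-\zeta'}2)$, the function $A$ is
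cut off at $|y|=d$, and $b$ is a phase factor supported in $I$.

We use $\|\mathsf K\|^4\le\mathrm{tr}(\mathsf K\mathsf K^\dagger)^2$. Write the four
integration variables of the trace as $\zeta,\ \zeta+2v,\ \zeta',\ \zeta'+2v'$, so
that $|v|,|v'|\le d$. At fixed $v$ and $v'$ the integrals over $s$ and $y$
factorize. The first is at most $d$. The second is taken over an interval, and its
integrand is
\[
A(y)A^*(y+v)A(y+v-v')A^*(y-v')=\text{const}\times e^{-2ivv'y/R}.
\]
It is therefore at most $\min(2d,R/|vv'|)$. Integration over $v$ and $v'$ gives
$\|\mathsf K\|^4\le CdR\ln^2R$, whence $\|\mathsf K\|\le CdR^{-1/25}$.

We now sum over the intervals $I$, integrate over the normal coordinate, and add the
$O(R/d)$ sides. The main term is then at most $CR^{-1/25}\bar S$. Since
$\bar S\le\int_{S^*}\bar\varrho\le CaR^2$, Eq.~(\ref{claimA}) follows.

For Eq.~(\ref{claimB}) we use a higher-integrability argument of Stein and
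M\"uller~\cite{Stein,Muller}. A square $S'\subset S$ of side $r$ lies in the
concentric disk $D$ of radius $r$. Let $\mathcal N$ be the integral of $\varrho$
over all points whose circle of radius $R$ meets $D$. The map
$(Z,\theta,\theta')\mapsto(Z+Re^{i\theta},Z+Re^{i\theta'})$ has Jacobian
$R^2|\sin(\theta-\theta')|$ and is at most two-to-one almost everywhere. Hence
$\int_{S'}\mathcal T\le\mathcal N^2/2\pi^2R^2$. Each of these circles has an arc of
length $2r$ in the doubled disk $2D$, so $\int_{2D}\bar\varrho\ge r\mathcal N/\pi R$.
Together these inequalities give
\begin{equation}
\frac1{|S'|}\int_{S'}\mathcal T\le C\Big(\frac1{|2D|}\int_{2D}\bar\varrho\Big)^2
\le C\inf_{S'}\mathcal M^2 .
\label{reverse}
\end{equation}
Here $\mathcal M$ is the Hardy-Littlewood maximal function of $\bar\varrho$
restricted to $S^*$. It satisfies $\int\mathcal M^2\le Ca^2R^2$ by the maximal
theorem.

In particular, the mean of $\mathcal T$ on $S$ is at most $C_0a^2$. For
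$\lambda>C_0a^2$, consider the maximal dyadic subsquares on which the mean of
$\mathcal T$ exceeds $\lambda$. They cover $S\cap\{\mathcal T>\lambda\}$, their means
are at most $4\lambda$, and by Eq.~(\ref{reverse}) they lie in
$\{C\mathcal M^2>\lambda\}$. Therefore
\[
\int_{S\cap\{\mathcal T>\lambda\}}\mathcal T\le4\lambda\,|\{C\mathcal M^2>\lambda\}| .
\]
Integrating with $d\lambda/\lambda$ from $C_0a^2$ to $\Lambda a^2$ shows that the
region $\mathcal T>\Lambda a^2$ contributes at most $Ca^2R^2/\ln\Lambda$. The set
$S\cap\{\bar\varrho>\Lambda a\}$ has area at most $CR^2/\Lambda^2$, so its remaining
part contributes at most $Ca^2R^2/\Lambda$. This proves Eq.~(\ref{claimB}).

Finally, choose $\Lambda=R^{1/50}$. Use the first bound in Eq.~(\ref{Ebounds}) where
$\bar\varrho\le\Lambda a$ and the second elsewhere, and average over the position
of $S$. This gives $|I_2|\le C_P\langle\bar\varrho^{\,2}\rangle/\ln R$, where
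$\langle\bar\varrho^{\,2}\rangle=\Sm[e^{-q^2/2}J_0^2(Rq)]\le C(1+X)$. Combining this
with Eq.~(\ref{I1}),
\[
p_m/R\le\big(CP^{-1/4}+C_P/\ln R\big)(1+X).
\]
Letting first $n$ and then $P$ tend to infinity proves Eq.~(\ref{cooper}).

\subsection{The limit of slow rotation}

We now bound $\gamma/K$ from below by $\Sm$ of a function that is close to $1$ at
the origin and essentially positive elsewhere. The strategy is that of
linear-programming bounds~\cite{CK,DS,Cheng}, supplemented here by
Eq.~(\ref{cooper}).

Let $\xi=m/2n$. Put $\hat w_m=w_{\lfloor m/2\rfloor}$ for $m\le2n+1$ and
$\hat w_m=0$ beyond. Define
\[
a_m=[(m+1)(|2n-m|+1)]^{-1/2},\qquad e_m=\frac{a_m}{|2n-m|+1}.
\]
Since $u_{j+1}/u_j=1-1/(2j+2)$, we have $\hat w_m\le Ca_m$ and
$|\hat w_{m\pm1}-\hat w_m|\le C[a_m/(m+1)+e_m]$. We say that a sum
$\sum_{m\le2n+O(1)}f_m\ell_m$ has \textit{type} $(A_+,A_-)$, with fixed polynomials
$A_\pm$, if
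\begin{equation}
f_m=\tfrac12\hat w_m\big[A_+(\xi)+(-1)^mA_-(\xi)\big]+O(e_m).
\end{equation}
The error term is negligible under $\Sm$. Applying Eq.~(\ref{Xsmall}) for $m<n$ and
Eq.~(\ref{cooper}) for $m\ge n$, we find
\begin{equation}
\sum_{m\le3n}e_mp_m\le\frac Cn(1+X)
+\frac C{\sqrt n}\max_{n\le m\le3n}p_m=o(1)(1+X).
\label{err}
\end{equation}

By Eq.~(\ref{howell}), $F^2$ has type $(1,1)$. By Eq.~(\ref{rec}), multiplication by
$q^2/K$ replaces $f_m$ with $[m(f_m-f_{m-1})+(m+1)(f_m-f_{m+1})]/K$. The difference
estimate for $\hat w_m$ shows that this maps the type $(A_+,A_-)$ to $(0,4\xi A_-)$.
Next, the equations
\begin{equation}
\nabla_q^2F=(q^2/4-K)F,\qquad\nabla_q^2\ell_m=(q^2-4m-2)\ell_m
\label{ode}
\end{equation}
give
\[
F'^2=\tfrac12\nabla_q^2F^2+(K-q^2/4)F^2=\sum_j(K-4j-1)w_j\ell_{2j}+\tfrac14q^2F^2 .
\]
Thus $F'^2/K$ has type $(1-2\xi,1-\xi)$. For a fixed large integer $L$, the
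nonnegative function
\begin{equation}
W(q)=\Big(1-\frac{q^2}{4K}\Big)^{2L}\Big(F^2+\frac2KF'^2\Big)
\end{equation}
therefore has type $\big(3-4\xi,\ (1-\xi)^{2L}(3-2\xi)\big)$. Comparison with
Eq.~(\ref{pseudo}), where $\xi=j/n$, yields
\begin{equation}
\frac\gamma K=\Sm[W]-\frac12\sum_{j=0}^n(1-\xi)^{2L}(3-2\xi)w_jp_{2j}+o(1)(1+X).
\label{split}
\end{equation}

The subtracted term is the contribution of nearly parallel momenta. Put
$\lambda=2L-\frac12$ and $s=e^{-\lambda/n}$. From $u_i\le(\pi i)^{-1/2}$ we have
$(1-\xi)^{2L}w_j\le(\pi n)^{-1/2}u_js^j$. The subtracted term is thus at most
$\frac32\Sm[Y_\lambda]$, where
\begin{equation}
Y_\lambda=\frac1{\sqrt{\pi n}}\sum_{j\ge0}u_js^j\ell_{2j}
=\frac{e^{-\frac12q^2\tanh(\lambda/4n)}}{\sqrt{\pi n(1-s)}}\,e^{-z}I_0(z),\qquad
z=\frac{q^2\sqrt s}{1-s}.
\label{Y}
\end{equation}
The closed form follows from Eq.~(\ref{howell}), from
$\sum u_is^i=(1-s)^{-1/2}$, and from the Hille-Hardy formula for
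$\sum_iL_i^2s^i$~\cite{GR}. We have $Y_\lambda\le Y_\lambda(0)=O(L^{-1/2})$ and
$\sqrt z\,e^{-z}I_0(z)\le e^{-3/4}$.\footnote{For $z\le1$ use $I_0\le e^{z^2/4}$ and
note that $\sqrt z\,e^{-z+z^2/4}$ increases. For $z\ge1$ the logarithmic derivative
$r$ of $\sqrt zI_0$ obeys $r'=1-r^2-1/4z^2$ and $r(1)\le1$. Hence $r\le1$, and
$\sqrt z\,e^{-z}I_0$ does not increase.}
Since $\frac32\sqrt{2\pi}\,e^{-3/4}<1.78$, for large $n$ this implies
\begin{equation}
\tfrac32Y_\lambda(q)\le\frac{1.78}{\pi kq}\,e^{-\frac12q^2\tanh(\lambda/4n)} .
\label{Ybound}
\end{equation}

We compare $W$ with $\frac32Y_\lambda$ in three ranges of $q$. First we fix a large
number $x_0$, then we take $L$ large, and then $n$ large.

(a) For $x=kq\le x_0$, Eq.~(\ref{ode}) gives $F\to J_0(x)$ and $F'/k\to-J_1(x)$
uniformly. These Bessel functions have no common zero, and $Y_\lambda=O(L^{-1/2})$.
Hence $W-\frac32Y_\lambda\ge c$, with $c$ depending only on $x_0$.

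(b) For $x_0/k\le q\le kL^{-1/3}$ we use Sonin's monotonicity
argument~\cite{Szego}. The function $y=\sqrt q\,F$ obeys $y''+\omega^2y=0$, where
$\omega^2=K-q^2/4+1/4q^2$ is positive and decreasing. Therefore
$y^2+y'^2/\omega^2$ does not decrease. At $q=x_0/k$ it equals
$(2/\pi k)[1+O(1/x_0)+o(1)]$, by the Bessel limit. Throughout the range it is at
most $q(F^2+F'^2/K)[1+O(1/x_0)+O(L^{-2/3})]$. The prefactor of $W$ and the
exponential in Eq.~(\ref{Ybound}) both equal $e^{-Lq^2/2K}[1+O(L^{-1/3})+o(1)]$.
Hence
\[
W\ge\frac{1.9}{\pi kq}\,e^{-Lq^2/2K},\qquad
\tfrac32Y_\lambda\le\frac{1.8}{\pi kq}\,e^{-Lq^2/2K}.
\]

(c) For $q\ge kL^{-1/3}$ we use only $W\ge0$. By Eq.~(\ref{Ybound}),
$Y_\lambda\le Ce^{-cL^{1/3}}e^{-q^2/K}/(1+kq)$. In this range also
$e^{-q^2/4}=o(1)e^{-q^2/K}$.

Altogether, for every $q>0$,
\begin{equation}
W-\tfrac32Y_\lambda\ge\frac{c\,e^{-q^2/4}-\epsilon_L\,e^{-q^2/K}}{1+kq},
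\end{equation}
where $c$ is independent of $L$ and $\epsilon_L\to0$ as $L\to\infty$. At $q=0$ the
left side is $1-O(L^{-1/2})$. Inserting these bounds into Eq.~(\ref{split}) and
using Eq.~(\ref{Xlarge}) gives
\[
\gamma/K\ge1-CL^{-1/2}+cX-[C\epsilon_L+o(1)](1+X).
\]
For large $L$ and $n$ the error proportional to $X$ is absorbed by $cX$. Thus, for
every $\epsilon>0$ and all sufficiently large $n$, \textit{every} state satisfies
\begin{equation}
\frac\gamma K\ge1-\epsilon+\frac c2X .
\label{lower}
\end{equation}
Together with Eq.~(\ref{upper}) and $Q^2=K+\nu$, this proves the first limit in
Eq.~(\ref{main}).

\subsection{Structure of the optimal states and the Abrikosov ratio}

Let $\chi$ be smooth with compact support in $(0,1)$. Put
$\tilde\chi(\xi)=\chi(\xi)/\pi\sqrt{\xi(1-\xi)}$ and
\[
U_\chi(x)=\int_0^1\tilde\chi(\xi)J_0(2x\sqrt\xi)\,d\xi ,
\]
which decays faster than any power of $x$. We set $x=2n\xi$ in Eq.~(\ref{pair}) and
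integrate against $\tilde\chi$. By concentration of the gamma distribution, the
coefficient of $p_m$ becomes $[\tilde\chi(m/2n)+o(1)e^{-m/n}]/2n$. Also
$\chi(j/n)w_j=[\tilde\chi(j/n)+o(1)]/n$. By Eq.~(\ref{gen}),
$n^{-1}\sum p_me^{-m/n}\le CH(2n)\le C(1+X)$. Hence
\begin{equation}
\sum_j\chi(j/n)w_jp_{2j}
=2\,\Sm\big[e^{-q^2/2}U_\chi(\sqrt{2n}\,q)\big]+o(1)(1+X).
\label{classical}
\end{equation}

Consider a sequence of states with $\gamma/K\to1$. By Eq.~(\ref{lower}), $X\to0$. By
Eq.~(\ref{current}), $\beta$ is bounded. We examine the measures
$\sum_jw_jp_{2j}\,\delta(\xi-j/n)$ on $[0,1]$. Only $q=0$ survives in
Eq.~(\ref{classical}), so every limit point has density
$2/\pi\sqrt{\xi(1-\xi)}$ on $(0,1)$. Equation~(\ref{Xsmall}) excludes an atom at
$\xi=0$. An atom of mass $\mu_1$ at $\xi=1$ would give $\gamma/K\to1-\mu_1/2$ by
Eq.~(\ref{pseudo}), so $\mu_1=0$.

For any polynomial $\mathcal P$, the function $\mathcal P(q^2/K)F^2$ has type
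$(\mathcal P(0),\mathcal P(4\xi))$. Therefore
\begin{equation}
\Sm[\mathcal P(q^2/K)F^2]\to\mathcal P(0)
+\frac2\pi\int_0^2\frac{\mathcal P(p^2)\,dp}{\sqrt{4-p^2}} .
\label{structure}
\end{equation}
The limiting measure has compact support, so convergence of moments implies weak
convergence of the radial structure factor of $\rho$. In particular $\beta\to2$, and
no Bragg weight remains at $q=2Q$. Equation~(\ref{corr}) follows from Neumann's
integral
\begin{equation}
\frac2\pi\int_0^1\frac{J_0(2xr)}{\sqrt{1-r^2}}\,dr=J_0^2(x).
\label{neumann}
\end{equation}

It remains to minimize $\beta$ itself. Take any sequence of states with
$\beta\le3$. We first show that $X$ is bounded. Since $\sigma H(\sigma)=H(1/\sigma)$
increases with $\sigma$, we have $H(4K)\le2H(8K)$. Since $F\ge c$ for $kq\le1$,
splitting the sum at $kq=1$ gives $H(8K)\le C\beta+e^{-2}H(4K)$. It follows that
$H(K)\le8H(8K)\le C\beta$.

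Now use Eq.~(\ref{Y}) with $\lambda=1$. Its closed form shows that
$Y_1\ge c\,e^{-q^2/4}/(1+kq)$. Its coefficients are at most $Cw_j$ for $j\le n$ and
at most $Ce^{-j/n}/n$ for $j>n$. With Eq.~(\ref{gen}) this gives
$X\le C\,\Sm[Y_1]\le C[\beta+H(K)]\le C$.

Along a subsequence, the measures
$\sum_{\mathbf q}|g_{\mathbf q}|^2\delta(x-\sqrt{2n}\,q)$ thus converge vaguely to a
positive measure $\mu$. It satisfies $\mu(\{0\})\ge1$ and
$\int d\mu/(1+x)<\infty$. All terms of $\beta$ in Eq.~(\ref{pseudo}) are
nonnegative. For $0\le\chi\le1$, Eq.~(\ref{classical}) therefore yields
$\liminf\beta\ge2\int U_\chi\,d\mu$.

We let $\chi$ increase to $1$ with total variation at most $2$. Then
$|U_\chi(x)|\le C/(1+x)$ uniformly in $\chi$. To see this, put $\xi=r^2$ and take
$x$ large. The integrals of $J_0(2xr)$ over subintervals are $O(x^{-1})$ in
$[0,\frac12]$ and $O(x^{-3/2})$ in $[\frac12,1]$. The weight
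$\chi(r^2)/\sqrt{1-r^2}$ has variation $O(1)$ on $[0,\frac12]$ and $O(\sqrt x)$ on
$[\frac12,1-1/x]$, so integration by parts handles these intervals. On the remaining
interval we use $|J_0|\le Cx^{-1/2}$. Dominated convergence and Eq.~(\ref{neumann})
now give
\[
\liminf\beta\ge2\int J_0^2\,d\mu\ge2 .
\]
With Eq.~(\ref{upper}) this proves the second limit in Eq.~(\ref{main}).

\section{Discussion and conclusions}

The transition line (\ref{line}) approaches the nonrotating LOFF line continuously,
but the state that appears on it does not approach the stripe. At fixed $\delta\mu$
the specific-heat jump is proportional to
$[\partial_T(\alpha-\alpha_n)]^2/\gamma$. By Eq.~(\ref{line}) the numerator tends to
its value at $\Omega=0$. For the optimal states we therefore obtain
\begin{equation}
\lim_{\Omega\to0}\frac{\Delta C(\Omega)}{\Delta C_{\rm LO}}
=\lim_{n\to\infty}\frac{\gamma_{\rm LO}}{\gamma_n}=\frac14 .
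\end{equation}
The same ratio holds for the condensation energy and for
$\langle|\Delta|^2\rangle$, at equal small distances from the transition. Near the
Lifshitz point this rules out the continuous approach to the stripe suggested in
Ref.~\cite{Klein}. It also identifies the simple large-$n$ behavior that was not
visible in the lattices of Ref.~\cite{YM}.

The proof suggests the following interpretation. A stripe contains only two opposite
momenta at each point. Within one Landau level every momentum is carried around a
complete cyclotron orbit. A sharp local momentum distribution then requires strongly
bunched guiding centers. By Eq.~(\ref{lower}), bunching costs more than it gains.
Cells with many circulation quanta cannot avoid this cost, and at leading order they
do no better than the one-quantum lattices of Eq.~(\ref{upper}). This statement
concerns the circulation per cell. We have not determined the winding numbers of
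individual zeros. The agreement with a random wave has been proved for the density
correlation, not for all higher correlations.

Our results concern the onset of superfluidity in the mean-field functional
(\ref{GL}), at fixed $\delta\mu$. The expansion in one level requires at least that
$\alpha_n-\alpha$ be small compared with the splitting of neighboring thresholds,
which is of order $B^2$. This window shrinks with $\Omega$, and stripe order may
return below it. Competition with states of finite amplitude is not addressed. The
Landau index is $n\simeq\hbar Q^2/8M\Omega$ in ordinary units, and our estimates give
no useful rate of convergence in $n$. The values $1.16\le\beta\le1.44$ found in
Ref.~\cite{YM} for $n\le6$ show that low levels are still far from the limit. The
bounds (\ref{current}) and (\ref{upper}), however, hold at finite $n$.

In conclusion, we have minimized the quartic energy of the rotating LOFF phase over
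all periodic vortex configurations in the high reentrant lobes. The least
coefficient tends to four times that of the stripe, and the least Abrikosov ratio
tends to $2$. The optimal states develop the isotropic density correlation
$1+J_0^2(Qr)$. The same conclusions apply to a clean isotropic two-dimensional
superconductor in a nearly parallel magnetic field, whenever screening is negligible
and Eq.~(\ref{GL}) describes the transition.

\end{document}
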